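\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\expct}[1]{\mathbf{E}\left[#1\right]}

\begin{document}

\title{Analyzing Random Shift Decompositions Using One Injection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Miller, Peng, Xu, SPAA 2013] that
an unweighted graph can be split into pieces of small strong diameter, with
few edges between them, in linear work and small depth.
We keep their random shift algorithm, with integer shifts, and bound the
number of cut edges by one injection into the set of shift vectors.
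The proof uses no conditioning, order statistics or integrals.
It applies to every shortest path tree, so it needs no rule for breaking ties
and the algorithm can call an ordinary breadth first search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A low diameter decomposition removes a small fraction of the edges of a graph
so that only pieces of small diameter remain.
Such decompositions were introduced for synchronizing
networks~\cite{Awerbuch85}, and they underlie constructions of low stretch
spanning trees~\cite{AKPW95}, parallel linear system
solvers~\cite{BGKMPT11} and spanners~\cite{MPVX15}.
These applications span each piece by a shallow tree.
They therefore need a bound on \textbf{strong diameter}, where distances are
measured in the subgraph induced by the piece.

\begin{definition}
\label{def:lowdiam}
Let $G=(V,E)$ be an undirected, unweighted graph with $m$ edges.
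A partition of $V$ into pieces \emph{cuts} an edge if it separates its
endpoints. It is a $(\beta,d)$ decomposition if
\begin{itemize}
\item every piece has strong diameter at most $d$, and
\item at most $\beta m$ edges are cut.
\end{itemize}
\end{definition}

Growing and removing one ball at a time gives $d=O(\frac{\log n}{\beta})$,
but each ball has to wait for the previous ones.
Building on Blelloch et al.~\cite{BGKMPT11}, Miller, Peng and Xu obtained the
same bound by growing all balls at once, with random head starts.
We reprove their result.

\begin{theorem}[Theorem 1.2 of \cite{MPX13}]
\label{thm:partition}
Given an unweighted graph with $n$ vertices and $m$ edges, and
$0<\beta\le 1/2$, a $(\beta,O(\frac{\log n}{\beta}))$ decomposition can be
computed on a PRAM in expected $O(m)$ work and expected
$O(\frac{\log^2 n}{\beta})$ depth.
\end{theorem}

Section~\ref{sec:related} states the algorithm and compares our argument with
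earlier ones, and Section~\ref{sec:notations} fixes notation.
The injection is in Section~\ref{sec:partition}, the costs are bounded in
Section~\ref{sec:implementation}, and Section~\ref{sec:conclusion} notes an
extension.

\section{Overview and Related Works}
\label{sec:related}

Algorithm~\ref{alg:partition} attaches every vertex to a random point of a new
directed path, builds a breadth first search (BFS) tree from the start of the
path, and deletes the path.
The pieces are subtrees, so their diameter is easy to bound.

\begin{algorithm}[ht]
\caption{\textsc{Partition}}
\label{alg:partition}
\underline{Input:} Graph $G=(V,E)$ and $0<\beta\le 1/2$.
Let $q=e^{-\beta/8}$ and $L=\lceil 8\ln(4n)/\beta\rceil$.

\underline{Output:} A $(\beta,2L)$ decomposition of $G$.
\begin{algorithmic}[1]
\STATE If $L>m$, return the connected components of $G$.
\STATE Draw independent integers $\delta_v\ge 0$, $v\in V$, with
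  $\prob{\delta_v\ge j}=q^j$. If some $\delta_v\ge L$, start over.
\STATE Add a directed path $z_{L-1}\to\dots\to z_1\to z_0$, and an arc
  $z_{\delta_v}\to v$ for each $v\in V$.
\STATE Compute any BFS tree from $z_{L-1}$ and delete the path.
  The remaining subtrees are the pieces.
\STATE If more than $\beta m$ edges are cut, start over.
  Otherwise return the pieces.
\end{algorithmic}
\end{algorithm}

To bound the cut edges, fix a vertex $u$.
If the piece rooted at $c$ contains $u$ or a neighbor of $u$, then adding $3$
to $\delta_c$ forces $u$ into the piece of $c$.
This change can be undone, since the piece of $u$ now tells us which shift was
raised, and it multiplies the probability of the shifts by $q^3$.
So on average at most $q^{-3}=1+O(\beta)$ pieces touch $u$, and one of them is
its own.

\paragraph{Earlier analyses.}
The algorithm is that of~\cite{MPX13}, with the path standing in for their
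delayed start times.
Geometric variables go back to Linial and Saks~\cite{LS93}, and were used as
shifts by Forster, Gr\"osbacher and de Vos~\cite{FGV21}, who also note the
shortcut in step~1.
Pieces are described as subtrees below an added source
in~\cite{MPX13,FGV21,KPR25}.
Shun, Dhulipala and Blelloch~\cite{SDB14} showed that ties may be broken
arbitrarily.
What we change is the proof of the cut bound.

The usual proofs show that the first ball to reach a point is likely to be
well ahead of the second.
They do so by determining a conditional distribution, in one of four ways.
\begin{itemize}
\item The proof in~\cite{MPX13} conditions on the set of shifted values that
exceed a threshold, and then uses the joint law of exponential order
statistics.
\item The shortest proof we know, given by Elkin and
Neiman~\cite[Lemma~1]{EN17} following~\cite{MPVX15}, conditions on the value
of the runner-up and applies memorylessness to the winner.
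The winner is itself random and the shifted values have different supports.
A full justification therefore also splits on the identity of the winner, and
on whether it would win with shift zero, in which case the gap only dominates
an exponential variable.
\item Filtser~\cite{Filtser19} fixes all shifts but one, finds the threshold
above which that center wins, applies memorylessness at the threshold, and
sums over the centers.
\item One can reveal geometric shifts one coin at a time, in an adaptive order
that keeps the leader unfinished. See~\cite{DHPRSZ26} for a recent use.
\end{itemize}
The appendix of~\cite{MPX13} avoids conditioning.
It bounds the expected number of near-winners by integrating products of
distribution functions.
Our Lemma~\ref{lem:count} is a discrete form of that inequality.
Its proof has no runner-up, threshold, revealing process, integral or case
distinction, and it covers the geometric step and the ties as well.
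The only property of the distribution it uses is
identity~\eqref{eqn:ratio} below, a pointwise form of memorylessness.

The method has precedents outside graph decomposition.
Ta-Shma~\cite{TaShma15} proves the Isolation Lemma by an injection that favors
a minimizer until it is the only one, and ours is modeled on his.
Translating exponential noise at a bounded cost in probability is standard in
the analysis of Follow the Perturbed Leader~\cite{KV05} and of Report Noisy
Max~\cite{DR14}.
We are not aware of an earlier use of such an injection for
Theorem~\ref{thm:partition}.

\section{Background and Notations}
\label{sec:notations}

As usual when work is stated in terms of $m$ alone, $G$ is simple and has no
isolated vertices, so $n/2\le m\le n^2$.
(Isolated vertices can be output as singletons.)
Each edge is viewed as two opposite arcs of length $1$.
The parameters $q$ and $L$ are those of Algorithm~\ref{alg:partition}.

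For a \emph{shift vector} $\delta\in\{0,1,2,\dots\}^V$, let $G_\delta$ be $G$
with a new source $s$ and an arc $s\to v$ of length $-\delta_v$ for each
$v\in V$.
No arc enters $s$, so a walk from $s$ uses one of the new arcs in its first
step and never again.
Deleting $s$ from a shortest path tree of $G_\delta$ rooted at $s$ leaves a
rooted forest.
Its trees are the \emph{pieces}, and the root of the piece containing $v$ is
the \emph{center} of $v$.

Step~2 draws the vector $\delta$, before testing it, with probability
$\mu(\delta)=(1-q)^n q^{\sum_v\delta_v}$.
If $\mathbf{1}_c$ denotes the indicator vector of a vertex $c$, then
\begin{align}
\mu(\delta+3\cdot\mathbf{1}_c)=q^3\mu(\delta).
\label{eqn:ratio}
\end{align}

We use the CRCW PRAM, in which an arbitrary one of several concurrent writes
succeeds.
As in~\cite{MPX13}, drawing an exponential variable has unit cost.
Rounding down one of mean $8/\beta$ gives $\delta_v$.
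We need two standard parallel routines.

\begin{fact}
\label{fact:pram}
(a) In a directed graph of size $M$ given by adjacency arrays, a BFS tree with
$\Delta$ levels can be found in $O(M)$ work and $O(\Delta\log M)$ depth.
(b) Sorting $n$ keys from $\{0,\dots,L-1\}$ takes $O(n+L)$ work and
$O(L+\log n)$ depth.
\end{fact}

Part (a) is the level by level search (see~\cite{KS97}).
Each arc leaving the current level tries to claim its head if that is
unvisited, and prefix sums allocate the processors and collect the successful
arcs.
Part (b) is counting sort.
One processor tallies each block of $L$ keys, and a prefix sum over the at
most $n+L$ tallies tells it where to write them.

\section{Analysis}
\label{sec:partition}

In this section $\delta$ is drawn from $\mu$, with no upper limit on its
entries. We begin with the diameter.

\begin{lemma}
\label{lem:diam}
In any shortest path tree of $G_\delta$, a piece with center $c$ has strong
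diameter at most $2\delta_c$.
\end{lemma}

\begin{proof}
If $v$ lies $\ell$ edges below $c$, then its tree path from $s$ has length
$\ell-\delta_c$.
This is at most the length $-\delta_v\le 0$ of the arc $s\to v$.
So $v$ is joined to $c$ within the piece by $\ell\le\delta_c$ edges.
\end{proof}

Say that $c$ \emph{touches} $u$ under $\delta$ if, in some shortest path tree
of $G_\delta$, it is the center of $u$ or of a neighbor of $u$.
Let $K_u(\delta)\ge 1$ be the number of vertices that touch $u$.

\begin{lemma}
\label{lem:count}
For every vertex $u$, $\expct{K_u}\le q^{-3}$.
\end{lemma}

\begin{proof}
Suppose $c$ touches $u$ under $\delta$ as the center of $v$, and let $D$ be the
distance from $s$ to $u$ in $G_\delta$.
The tree path to $v$ has length at most $D+1$, so it extends to a walk to $u$
of length at most $D+2$ that begins with $s\to c$.

Now raise $\delta_c$ by $3$.
This walk becomes shorter than $D$, while walks to $u$ that begin with another
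arc still have length at least $D$.
So every shortest path to $u$ now begins with $s\to c$.
The new vector thus determines $c$, and with it $\delta$.
In other words, $(\delta,c)\mapsto\delta+3\cdot\mathbf{1}_c$ is injective on
the pairs in which $c$ touches $u$ under $\delta$.
Summing~\eqref{eqn:ratio} over these pairs gives
\[
q^3\,\expct{K_u}
=\sum_{(\delta,c)}q^3\mu(\delta)
=\sum_{(\delta,c)}\mu(\delta+3\cdot\mathbf{1}_c)\le 1.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:success}
With probability at least $1/4$, all shifts are less than $L$ and the pieces
of every shortest path tree of $G_\delta$ cut at most $\beta m$ edges.
\end{corollary}

\begin{proof}
If some shortest path tree cuts the edge $uv$, then $K_u\ge 2$.
This has probability at most
\[
\expct{K_u-1}\le e^{3\beta/8}-1\le\beta\,(e^{3/8}-1)\le\beta/2,
\]
where the middle step is convexity.
By Markov's inequality, there are more than $\beta m$ such edges with
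probability at most $1/2$.
Some shift is at least $L$ with probability at most $nq^L\le 1/4$.
\end{proof}

\section{Implementation and Parallelization}
\label{sec:implementation}

It remains to check that the BFS in Algorithm~\ref{alg:partition} finds a
shortest path tree of $G_\delta$, and to add up the costs.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
If $L>m$, the connected components cut no edge and have diameter less than
$L$, and a sequential search finds them in $O(m)=O(L)$ time.
So assume $L\le m$.

A path from $z_{L-1}$ that enters $V$ at $c$ takes $L-\delta_c$ arcs to get
there, and then stays in $V$.
Replacing these arcs by $s\to c$ matches the paths from $z_{L-1}$ to $v\in V$
with the paths from $s$ to $v$ in $G_\delta$, and lowers every length by $L$.
Contracting $z_{L-1},\dots,z_0$ into $s$ therefore turns the BFS tree into a
shortest path tree of $G_\delta$ with the same pieces.
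By Lemma~\ref{lem:diam} and the tests in steps~2 and~5, the output is always a
$(\beta,2L)$ decomposition.
By Corollary~\ref{cor:success}, the expected number of attempts is at most $4$.

In one attempt, sorting the vertices by shift gives the adjacency arrays of
the $z_j$.
The new graph has size $O(m+n+L)=O(m)$, and all its vertices are within
distance $L$ of $z_{L-1}$.
During the search, a vertex of $V$ whose parent is some $z_j$ becomes its own
center, and any other copies the center of its parent.
The two tests are a maximum over the vertices and a sum over the edges.
By Fact~\ref{fact:pram}, the attempt takes $O(m)$ work and
$O(L\log n)=O(\frac{\log^2 n}{\beta})$ depth.
\end{proof}

\section{Conclusion / Remarks}
\label{sec:conclusion}

We derived the theorem of Miller, Peng and Xu from one injection, with strong
diameter at most $2(L-1)\le 16\ln(4n)/\beta$.
Corollary~\ref{cor:success} concerns all shortest path trees at once, so the
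guarantee holds even if ties in the search are resolved by an adversary who
knows the shifts.

The proof of Lemma~\ref{lem:count} also applies to larger neighborhoods and to
positive edge lengths.
If $v$ is within distance $r$ of $u$ for an integer $r$, the walk through $v$
has length at most $D+2r$, and it suffices to raise $\delta_c$ by $2r+1$.
A ball of radius $r$ therefore meets at most $q^{-(2r+1)}$ pieces in
expectation, for any $0<q<1$.
This is the analogue for integer shifts of the estimate behind the spanners
of~\cite{MPVX15}.

\end{document}
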